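\documentclass[12pt,leqno]{article}

\usepackage[a4paper,total={14.5cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\kr}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\s}{\mathfrak s}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Gal}{\operatorname{Gal}}
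\newcommand{\CM}{\operatorname{CM}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\hF}{\operatorname{ht}_{\mathrm F}}

\begin{document}

\title{Quaternionic Class Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain small defining polynomials for ring class fields from compact
Shimura curves. A cube root on the curve of discriminant $94$ yields class
invariants whose height is asymptotically $69$ times smaller than that
of~$j$. It applies to a quarter of all fundamental discriminants, disjoint
from the quarter on which Weber's functions gain their factor~$72$. For
discriminants congruent to $5$ modulo~$8$, which are the ones needed for
elliptic curves of prime order, we prove that no holomorphic modular
function does as well. A Shimura curve of genus one yields generalised class
polynomials, in the sense of Houben and Streng, that gain a factor of~$80$
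and thus surpass Weber's. All theorems are unconditional.
\end{abstract}

\section{Introduction}

Let $\OO$ be the order of discriminant $D<0$ in an imaginary quadratic field
$K$, let $h$ be its class number and $K_D$ its ring class field. The field
$K_D$ is generated over $K$ by a root $j_D$ of the class polynomial $H_D$,
and the roots of $H_D$ modulo a prime give elliptic curves with a known
number of points. The coefficients of $H_D$ are large, so one replaces $j_D$
by a \emph{class invariant}, a value in $K_D$ of another modular
function~$f$. The logarithmic height is then divided asymptotically by the
\emph{reduction factor} $r(f)=\deg j/\deg f$, where the degrees are taken on
any modular curve carrying both functions \cite{EM02}.

The largest known factor is $72$. It is reached by Weber's functions
\cite{Weber} when $D\equiv1\pmod 8$ and $3\nmid D$. Enge and Morain
\cite{EM14} determine which powers of
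$\mathfrak w_N=\eta(z/N)/\eta(z)$ yield class invariants, and rank them
together with the double $\eta$-quotients; they look for small height on a
curve of small genus, preferably~$0$. An ordinary elliptic curve of odd
order in odd characteristic has $D\equiv5\pmod8$, and for these
discriminants the best entry of their table gains only $36$. Broadhurst
\cite{Broadhurst} found experimentally a function of level $48$ that
gains~$48$.

Br\"oker and Stevenhagen \cite{BS} deduce from Abramovich's gonality bound
\cite{Abramovich} that $r(f)<100.83$ for every $f$. To get around this
limit, Houben and Streng \cite{HS} replace the class polynomial by a
function on an elliptic curve that vanishes on a Galois orbit. They prove
that the curve $X^0_+(119)$ gains a factor of $72$, and observe that none of
the elliptic quotients of modular curves in their search does better. They
also discuss curves of higher genus, among them one that may gain $120$.

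All these constructions use modular curves. The same ring class fields are
generated by points on the Shimura curves attached to quaternion division
algebras over~$\Q$ \cite{Shimura}. Coordinates of such points have been
computed by Elkies \cite{Elkies}, Errthum \cite{Errthum}, and Guo and Yang
\cite{GY}, among others, but they do not seem to have been considered as a
source of small class polynomials. They fit the missing discriminants well,
since a prime ramified in the algebra must not split in $K$.

After recalling the Galois action in \S\ref{sct:reciprocity}, we select five
curves in \S\ref{sct:curves}. On two of them, the values of a suitable
coordinate are cubes in $K_D$, for the same reason for which Weber's
$\gamma_2=\sqrt[3]j$ yields class invariants; this is shown in
\S\ref{sct:cube}. The heights are determined in \S\ref{sct:heights}.
Writing $\|\cdot\|$ for the largest absolute value of a coefficient, we
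obtain a polynomial $H_D[\s_{94}]\in\Z[T]$ of degree $h$ that defines $K_D$,
and a generalised class polynomial $F_D\in\Z[x,y]$, such that
\[
\frac{\log\|H_D\|}{\log\|H_D[\s_{94}]\|}\longrightarrow69
\qquad\text{and}\qquad
\frac{\log\|H_D\|}{\log\|F_D\|}\longrightarrow80
\]
(Theorems~\ref{th:69} and~\ref{th:80}). Each limit holds along all $D$ in
explicit congruence classes. To our knowledge, the second one is the first
proven reduction factor above $72$. In \S\ref{sct:comparison} we show that
for $D\equiv5\pmod8$, every holomorphic modular function yielding class
invariants has $r(f)<67.3$. So for these discriminants the first limit is out
of reach of all $\eta$-quotients, whatever their level and number of factors.

We do not settle whether $72$ is the maximum of $r(f)$ over all modular
functions. Our univariate factor stays below $72$, and the factor $80$
concerns polynomials in two variables.

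\section{Class fields from Shimura curves}
\label{sct:reciprocity}

Let $B$ be the indefinite quaternion algebra over $\Q$ of discriminant
$\delta>1$, and let $\RR\subset B$ be an Eichler order of squarefree level
$N$ prime to~$\delta$. Fix an isomorphism $B\otimes\R\simeq M_2(\R)$, through
which the group $\RR^1$ of units of norm $1$ acts on the upper half
plane~$\HH$. The compact Riemann surface $\RR^1\backslash\HH$ has a canonical
model $X=X_0^\delta(N)$ over $\Q$, on which the Atkin--Lehner involutions
$w_m$ for $m\mid\delta N$ are defined over~$\Q$. We put
\[
w=w_{\delta N}\qquad\text{and}\qquad Y=X/\langle w\rangle .
\]

An embedding $\iota:K\to B$ is \emph{optimal} for $\OO$ if
$\iota^{-1}(\RR)=\OO$. We denote by $\CM(D)$ the set of images in $X$ of the
points $z\in\HH$ that are fixed by $\iota(K^\times)$ for an optimal~$\iota$.

\begin{definition}
The discriminant $D$ is \emph{admissible} if its conductor is prime to
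$\delta N$, no prime dividing $\delta$ splits in $K$, and no prime dividing
$N$ is inert in~$K$. We then write $m_D=\delta N/\gcd(\delta N,D)$.
\end{definition}

The following theorem is due to Shimura \cite{Shimura} and Jordan; in this
form it is proved by Gonz\'alez and Rotger \cite[\S5]{GR}.

\begin{theorem}
\label{th:CM}
Let $D$ be admissible. Then $\CM(D)$ is not empty, and for $P\in\CM(D)$ the
following hold.
\begin{enumerate}
\item $K(P)=K_D$.
\item The group $\Gal(K_D/K)\times\{w_m:m\mid m_D\}$ acts simply
transitively on $\CM(D)$.
\item If $m\mid\gcd(\delta N,D)$, then $w_m(P)=P^\sigma$ for some
$\sigma\in\Gal(K_D/K)$.
\item The complex conjugate of $P$ is $w_{m_D}(P^\sigma)$ for some
$\sigma\in\Gal(K_D/K)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:orbit}
Let $D$ be admissible, and let $Q\in Y$ be the image of a point
$P\in\CM(D)$. The orbit of $Q$ under $\Gal(K_D/K)$ is stable under
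$\Gal(K_D/\Q)$. In particular, $Q$ is rational if $h=1$. If
$\delta N\nmid D$, then $K(Q)=K_D$.
\end{corollary}

\begin{proof}
By (c), the involutions $w$ and $w_{m_D}$ send the Galois orbit of $P$ to
the same orbit. By (d), this is the complex conjugate orbit, which proves the
first assertion. If $m_D>1$, then by (b) it is disjoint from the orbit
of~$P$, so that the latter maps injectively to~$Y$.
\end{proof}

We also need curves of deeper level. For a compact open subgroup $U$ of the
finite ideles $\widehat B^\times$, there is a canonical model $X_U$ over
$\Q$ of
$B^\times\backslash\big((\C-\R)\times\widehat B^\times/U\big)$, whose points
we write as $[z,g]$. The maps induced by inclusions of subgroups and by right
translations are defined over~$\Q$. If $z$ is fixed by $\iota(K^\times)$,
then $[z,g]$ is defined over $K^{\mathrm{ab}}$, and Shimura's reciprocity law
states that the Artin symbol of a finite idele $a$ of $K$ acts by
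\begin{equation}
\label{eq:reciprocity}
[z,g]\longmapsto[z,\iota(a)^{\pm1}g].
\end{equation}
The sign, and the choice between $\iota$ and its conjugate, depend on
conventions that play no role here. The Artin symbols of
$\widehat\OO^\times$ make up $\Gal(K^{\mathrm{ab}}/K_D)$.

\section{The curves}
\label{sct:curves}

For a curve $C$ presented as $\Gamma\backslash\HH$, let
\[
r(C)=\frac{\operatorname{area}(\Gamma\backslash\HH)}
{\operatorname{area}(\Sl_2(\Z)\backslash\HH)}
=\frac3\pi\operatorname{area}(\Gamma\backslash\HH).
\]
We shall see that this is the factor gained by a function of degree one
on~$C$. So we look for large area and small genus.

By Eichler's formul{\ae} (see \cite{Ogg83} or \cite[\S5]{GR}),
\[
r(X)=\prod_{p\mid\delta}(p-1)\prod_{p\mid N}(p+1),\qquad
g(X)=1+\frac{r(X)}{12}-\frac{e_2}4-\frac{e_3}3 .
\]
Here $e_2$ and $e_3$ count the elliptic points of orders $2$ and $3$, which
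form the sets $\CM(-4)$ and $\CM(-3)$. They are the values of
\[
\prod_{p\mid\delta}\Big(1-\kr Dp\Big)\prod_{p\mid N}\Big(1+\kr Dp\Big)
\]
at $D=-4$ and $D=-3$. The number $n_w$ of fixed points of $w$ is the class
number $h(-4\delta N)$, increased by $h(-\delta N)$ when
$\delta N\equiv3\pmod4$ \cite{Ogg83}. Finally,
\[
r(Y)=r(X)/2\qquad\text{and}\qquad 2g(X)-2=2\big(2g(Y)-2\big)+n_w .
\]
Counting reduced forms, we obtain the following table.
\[
\begin{array}{|c||c|c|c|c|c||c|c|}\hline
(\delta,N)&r(X)&e_2&e_3&g(X)&n_w&g(Y)&r(Y)\\\hline
(55,1)&40&0&4&3&4+4&0&20\\
(94,1)&46&2&4&3&8&0&23\\
(159,1)&104&0&2&9&10+10&0&52\\
(206,1)&102&2&0&9&20&0&51\\
(33,7)&160&0&4&13&12+12&1&80\\\hline
\end{array}
\]
The first four curves $X$ belong to Ogg's list of hyperelliptic Shimura
curves \cite{Ogg83}.

\begin{proposition}
\label{prop:curves}
In the first four cases, $Y$ is isomorphic to $\PP^1$ over~$\Q$. In the last
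one, $Y$ is an elliptic curve over $\Q$ with finitely many rational points.
\end{proposition}

\begin{proof}
In each case $-3$ or $-4$ is admissible, so $Y$ has a rational point by
Corollary~\ref{cor:orbit}. It remains to consider the rank in the last case.
The curve $X_0^{33}(1)$ has genus one, and its Jacobian $J$ is the elliptic
curve 33A1 \cite[\S3]{GR}, which has rank $0$ \cite{Cremona}. Let $\omega$ be
the pull-back to $X=X_0^{33}(7)$ of a non-zero regular differential on
$X_0^{33}(1)$. Then $\omega$ and $w^*\omega=\pm w_7^*\omega$ are the two
oldforms attached to it, and these are linearly independent. So
$\omega+w^*\omega\neq0$. Hence the composite of the pull-back
$J\to\operatorname{Jac}X$ and the push-forward
$\operatorname{Jac}X\to\operatorname{Jac}Y$ is not zero, and it is an isogeny
over~$\Q$.
\end{proof}

\section{Cube roots}
\label{sct:cube}

Throughout this section, $N=1$ and $\delta\in\{55,94\}$. What matters is that
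$\delta\equiv1\pmod3$, and that $Y$ has genus $0$ and exactly two elliptic
points of order divisible by~$3$. Indeed, $w$ acts freely on the four points
of $\CM(-3)$ by Theorem~\ref{th:CM}(b). Call their images $Q_0$ and
$Q_\infty$. Let $Q_1$ be the image of a point of $\CM(D_1)$, where $D_1=-4$
for $\delta=94$ and $D_1=-67$ for $\delta=55$. The discriminant $D_1$ is
admissible and has class number one. So these three points are rational, and
there is a unique $t$ with
\[
\Q(Y)=\Q(t),\qquad t(Q_0)=0,\quad t(Q_1)=1,\quad t(Q_\infty)=\infty .
\]

\subsection{A covering of level 3}

Identify $\RR/3\RR$ with $M_2(\F_3)$. Let $\Sigma$ be a Sylow $2$-subgroup of
$\Gl_2(\F_3)$, and let $\Omega=\Gl_2(\F_3)/\Sigma$, a set with three
elements. Scalars act trivially on $\Omega$. The group $\Sl_2(\F_3)$ is
generated by elements of order $3$, so it acts by even permutations.

Let $U'$ be the inverse image of $\Sigma$ in $U=\widehat\RR^\times$, and let
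$X'=X_{U'}$. Choose $\widehat w\in\widehat B^\times$ with a uniformiser as
component at each $p\mid\delta$, and with $1$ elsewhere. It normalises $U$ and
$U'$, and it induces $w$ on $X=X_U$. Since $\widehat w^2/\delta$ lies in $U$
and is scalar at $3$, it lies in $U'$. So $\widehat w$ induces an involution
$w'$ of $X'$ over $\Q$. We put $Y'=X'/\langle w'\rangle$, a covering of $Y$
of degree $3$ defined over~$\Q$.

\begin{lemma}
\label{lem:ramification}
The covering $Y'\to Y$ is totally ramified above $Q_0$ and $Q_\infty$ and
unramified elsewhere. So $Y'$ is geometrically connected of genus $0$, and
$r(Y')=3r(Y)$.
\end{lemma}

\begin{proof}
By strong approximation, $X'(\C)=\RR^1\backslash(\HH\times\Omega)$. Let
$\gamma\in\RR$ have norm $\delta$. Then $\gamma^{-1}\widehat w$ lies in $U$,
and its component at $3$ is $\gamma^{-1}$. For $g\in U$ with trivial
components away from $3$, we have
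\[
w'[z,g]=[z,\widehat wg]=[\gamma^{-1}z,\gamma^{-1}\widehat wg].
\]
Hence $Y(\C)=\Gamma\backslash\HH$ and
$Y'(\C)=\Gamma\backslash(\HH\times\Omega)$, where $\Gamma$ is the group
generated by $\RR^1$ and $\gamma$ modulo scalars, acting on $\Omega$ by
reduction modulo~$3$. As $\delta\equiv1\pmod3$, this action factors through a
group of order~$3$.

The ramification indices above the image of $z\in\HH$ are the lengths of the
orbits of the stabiliser $\Gamma_z$ on $\Omega$. They are all $1$ unless
$\Gamma_z$ contains an element of order~$3$. Such an element comes from
$\RR^1$, whose image has index $2$ in $\Gamma$, so it exists precisely above
$Q_0$ and $Q_\infty$. It is represented by some $\rho\in\RR$ with
$\rho^2+\rho+1=0$. Since $\rho-1$ has norm $3$, it does not lie in $3\RR$. So
$\rho$ has order $3$ in $\Gl_2(\F_3)$, lies in no conjugate of $\Sigma$, and
permutes $\Omega$ cyclically. The genus follows from the Riemann--Hurwitz
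formula.
\end{proof}

The next notion plays the role of Schertz's $N$-systems \cite{Schertz}. We
call the fixed point $z\in\HH$ of an optimal embedding $\iota$
\emph{normalised} if $\iota\big((\OO/3\OO)^\times\big)\subseteq\Sigma$.

\begin{lemma}
\label{lem:lift}
Let $D$ be admissible and prime to~$3$. Every point of $\CM(D)$ has a
normalised representative $z$, and then $[z,1]\in X'(K_D)$.
\end{lemma}

\begin{proof}
The group $(\OO/3\OO)^\times$ has order $4$ or $8$, so it fixes a point
of~$\Omega$. The group $\RR^1$ is transitive on $\Omega$, as it contains the
element $\rho$ of the previous proof. After conjugating $\iota$ by $\RR^1$,
we may thus assume that the fixed point is the coset $\Sigma$, which means
that $z$ is normalised. Then $\iota(\widehat\OO^\times)\subseteq U'$, and by
\eqref{eq:reciprocity} the point $[z,1]$ is fixed by
$\Gal(K^{\mathrm{ab}}/K_D)$.
\end{proof}

\begin{proposition}
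\label{prop:s}
There is a function $\s=\s_\delta$ with $\Q(Y')=\Q(\s)$ and $\s^3=t$.
\end{proposition}

\begin{proof}
The points of $Y'$ above $Q_0$ and $Q_\infty$ are unique, hence rational. So
there is a generator $s$ of $\Q(Y')$ with its zero at the first and its pole
at the second. Comparing divisors gives $s^3=ct$ with $c\in\Q^\times$. By
Lemma~\ref{lem:lift}, some point above $Q_1$ is defined over
$\Q(\sqrt{D_1})$, so $c$ is a cube in that field. Taking norms, $c^2$ is a
cube in $\Q$, and then so is~$c$. Put $\s=s/\sqrt[3]c$.
\end{proof}

\subsection{Class invariants}

We consider $t$ and $\s$ as meromorphic functions on $\HH$ through
$z\mapsto[z,1]$.

\begin{theorem}
\label{th:cube}
Let $D$ be admissible and prime to $3$, and let $z_1,\dots,z_h$ be normalised
representatives of an orbit of $\Gal(K_D/K)$ in $\CM(D)$. Then $\s(z_i)$ is
the unique cube root of $t(z_i)$ in $K_D$. If moreover $\delta\nmid D$, then
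$K_D=K(\s(z_1))$, the conjugates of $\s(z_1)$ over $K$ are the $\s(z_i)$, and
\[
\prod_{i=1}^h\big(T-\s(z_i)\big)\in\Q[T].
\]
\end{theorem}

\begin{proof}
Since $D\neq-3$, the values $t(z_i)$ are finite and non-zero. By
Lemma~\ref{lem:lift} and Proposition~\ref{prop:s}, $\s(z_i)$ is a cube root
of $t(z_i)$ in $K_D$. It is the only one, because $3$ is unramified in $K_D$
and so $\sqrt{-3}\notin K_D$. If $\delta\nmid D$, then by
Corollary~\ref{cor:orbit} the $t(z_i)$ are distinct and conjugate over $K$,
and $\Gal(K_D/\Q)$ permutes them. By uniqueness, it permutes their cube roots
in the same way.
\end{proof}

We denote by $H_D[\s_\delta]$ this polynomial, scaled to have coprime integer
coefficients. It need not be monic, and its leading coefficient is included
in all estimates below.

Here is an illustration, which is not used in any proof. The curve
$X_0^{94}(1)$ has the equation
\[
y^2=-8x^8+69x^6-234x^4+381x^2-256,
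\]
with $w(x,y)=(x,-y)$ \cite{GY}. Its points with $x=0$ are defined over
$\Q(i)$, and those with $x=\pm2$ over $\Q(\sqrt{-3})$. This suggests
$t=(2+x)/(2-x)$, an identification that we do not prove. The eight points
with $y=0$ form $\CM(-376)$, and the values of $(2+x)/(2-x)$ at these points
are the cubes of the roots of
\[
3T^8-5T^7+3T^6-26T^5+54T^4-26T^3+3T^2-5T+3 .
\]
The largest coefficient of $H_{-376}$ has about $60$ digits.

\section{Heights}
\label{sct:heights}

Let $\hgt$ be the absolute logarithmic Weil height. If $R\in\Z[T]$ is
primitive of degree $n$ with roots $\alpha_1,\dots,\alpha_n$, then comparison
with the Mahler measure gives
\begin{equation}
\label{eq:mahler}
\log\|R\|=\sum_{i=1}^n\hgt(\alpha_i)+O(n).
\end{equation}
We have $\hgt(j_D)\to\infty$ as $D\to-\infty$ \cite{Habegger}, so that
\begin{equation}
\label{eq:HD}
\log\|H_D\|\sim h\cdot\hgt(j_D)\qquad\text{and}\qquad h=o(\log\|H_D\|).
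\end{equation}

\subsection{The reduction factor}

For modular functions, heights are compared through the modular polynomial
relating $f$ and $j$ \cite{EM02}. There is no such relation here. We pass
instead through the stable Faltings height $\hF$.

\begin{proposition}
\label{prop:height}
Let $C$ be one of the curves $Y$ or $Y'$, and let $f\in\Q(C)$ have degree
$d>0$. For admissible $D$, let $Q_D\in C$ be a point whose image in $Y$ comes
from $\CM(D)$. Then
\[
\frac{\hgt(f(Q_D))}{\hgt(j_D)}\longrightarrow\frac d{r(C)}
\qquad\text{as }D\to-\infty .
\]
\end{proposition}

\begin{proof}
Let $\widetilde X$ be a geometric component of $X_U$ for a sufficiently
small~$U$. It is a complete curve over a number field, without elliptic
points, and it covers $C$ with some degree~$n$. It carries a universal
abelian surface, whose fibre at $z\in\HH$ is $A_z=(B\otimes\R)/\RR_0$. Here
$\RR_0$ is a maximal order containing $\RR$, and the complex structure is
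right multiplication by the copy of $\C$ in $B\otimes\R$ that fixes~$z$. The
determinant $\lambda$ of the Hodge bundle is the bundle of forms of
weight~$2$, that is, $\Omega^1_{\widetilde X}$. By the Gauss--Bonnet formula,
\[
\deg\lambda=\frac{\operatorname{area}(\widetilde X)}{2\pi}=\frac{n\,r(C)}6 .
\]
Since $\widetilde X$ is complete, $\hF(A_z)$ is a Weil height for $\lambda$
on its algebraic points \cite[\S3]{Faltings}. On a curve, the quotient of the
heights for two line bundles of positive degree tends to the quotient of the
degrees as the height grows \cite[Prop.~B.3.5]{HiSi}. Thus
\begin{equation}
\label{eq:quasi}
\frac{\hgt(f(z))}{\hF(A_z)}\longrightarrow\frac{6d}{r(C)}
\qquad\text{as }\hF(A_z)\to\infty .
\end{equation}

Now let $z$ lie above $Q_D$, with optimal embedding $\iota$. Right
multiplication through $\iota$ makes $\RR_0$ an $\OO$-module of rank two,
which we claim is projective. This is clear at the primes where $\OO$ is
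maximal. A prime $p$ dividing the conductor does not divide $\delta N$, so
that $\RR_0\otimes\Z_p=\RR\otimes\Z_p\simeq M_2(\Z_p)$. This module is the
sum of its two rows. By optimality, each row has multiplier ring exactly
$\OO\otimes\Z_p$, and it is therefore free of rank one, since proper ideals
of quadratic orders are invertible.

It follows that $\RR_0\simeq\OO\oplus\mathfrak a$ with $\mathfrak a$
invertible. So $A_z\simeq E\times E'$ for two elliptic curves with
endomorphism ring~$\OO$. They are Galois conjugate, whence
$\hF(A_z)=2\hF(E)$. By \cite[Prop.~2.1]{Silverman},
\[
12\hF(E)=\hgt(j_D)+O\big(\log(2+\hgt(j_D))\big).
\]
Hence $\hF(A_z)\sim\hgt(j_D)/6$, which tends to infinity, and we conclude by
\eqref{eq:quasi}.
\end{proof}

\subsection{Class polynomials}

\begin{theorem}
\label{th:69}
Let $D$ run through the discriminants of conductor prime to $94$ such that
neither $2$ nor $47$ splits in $K$, $3\nmid D$ and $94\nmid D$. Then
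$H_D[\s_{94}]\in\Z[T]$ has degree $h$, each of its roots generates $K_D$ over
$K$, and
\[
\log\|H_D[\s_{94}]\|=\Big(\frac1{69}+o(1)\Big)\log\|H_D\| .
\]
The same holds with the factor $60$ for $\s_{55}$ and the admissible $D$ with
$3\nmid D$ and $55\nmid D$. For $\delta=159$ and $\delta=206$, it holds with
the factors $52$ and $51$ for any generator $t_\delta$ of $\Q(Y)$ and the
admissible $D$ with $\delta\nmid D$, apart from one possible $D$ at the pole
of~$t_\delta$.
\end{theorem}

\begin{proof}
The algebraic assertions are Theorem~\ref{th:cube} for $\s_\delta$ and
Corollary~\ref{cor:orbit} for $t_\delta$. The four functions have degree one
on curves $C$ with $r(C)=3\cdot23$, $3\cdot20$, $52$ and $51$, respectively.
Now apply Proposition~\ref{prop:height}, \eqref{eq:mahler} and \eqref{eq:HD}.
\end{proof}

Among the fundamental discriminants, a prime $p$ is ramified with density
$1/(p+1)$, and split or inert with equal densities, independently for
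different primes. So $\s_{94}$ applies with density
\[
\frac34\left(\frac23\cdot\frac{49}{96}-\frac13\cdot\frac1{48}\right)=\frac14 .
\]
Weber's conditions also have density $\frac14$, and they require $2$ to
split.

To construct elliptic curves, one has to recover $j$ without a modular
polynomial. Interpolation does this, in the form known as the Hecke
representation and used in genus two in \cite{GHKRW}.

\begin{proposition}
\label{prop:CM}
For $D$ as in Theorem~\ref{th:69}, let $\alpha$ be a root of
$R=H_D[\s_{94}]$, and let
\[
\widehat R(T)=\sum_{\sigma\in\Gal(K_D/K)}j_D^\sigma\,
\frac{R(T)}{T-\alpha^\sigma}.
\]
\begin{enumerate}
\item The coefficients of $\widehat R$ are integers of $K$, and
$\log\|\widehat R\|\leq\log\|R\|+\pi\sqrt{|D|}+O(h)$.
\item Let $p\nmid D$ be a prime that splits completely in $K_D$ and lies
outside a finite set independent of~$D$. Modulo a prime of $K$ above $p$, the
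polynomial $R$ has $h$ distinct roots $a\in\F_p$, and the
$\widehat R(a)/R'(a)$ are the roots of~$H_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The sum is Galois invariant. By Gauss's lemma, each
$R(T)/(T-\alpha^\sigma)$ has integral coefficients, and its Mahler measure is
at most that of $R$. Moreover $\log|j_D^\sigma|\leq\pi\sqrt{|D|}+O(1)$.

(b) Exclude the finitely many $p$ at which $X$ has bad reduction or $t$ does
not reduce to a quotient map by~$w$. Let $\mathfrak P$ be a prime of
$\overline\Q$ above~$p$. As $\OO\otimes\Z_p=\Z_p\times\Z_p$, the surface
attached to a point of $\CM(D)$ has ordinary reduction, and it is the
Serre--Tate canonical lift of that reduction. Homomorphisms between the
reductions therefore lift. So the points of $\CM(D)$ remain distinct modulo
$\mathfrak P$. They also remain distinct from the points of $\CM(-3)$, since
the commutant of $B$ in the endomorphism algebra of their reductions is still
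$K$, and $K\neq\Q(\sqrt{-3})$.

Both sets are stable under $w$. Hence the $(\alpha^\sigma)^3$, and with them
the $\alpha^\sigma$, are units at $\mathfrak P$ and pairwise distinct
modulo~$\mathfrak P$. So $R$ keeps its degree and has simple roots
modulo~$p$. It remains to reduce the identities
$\widehat R(\alpha^\sigma)=j_D^\sigma R'(\alpha^\sigma)$.
\end{proof}

\subsection{Generalised class polynomials}

Let now $(\delta,N)=(33,7)$. Take a point coming from $\CM(-3)$ as the origin
$O$ of $Y$, and fix an equation $y^2=g(x)$ with $g\in\Z[x]$ monic of
degree~$3$. Let $D\neq-3$ be admissible with $231\nmid D$, and let
$Q_1,\dots,Q_h$ be the image in $Y$ of a Galois orbit in $\CM(D)$. By
Corollary~\ref{cor:orbit}, each $Q_i$ generates $K_D$ over $K$, and the point
$Q_*=-(Q_1+\dots+Q_h)$ is rational. Following \cite{HS}, we define the
\emph{generalised class polynomial} as
\[
F_D=A(x)+B(x)\,y,\qquad
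\operatorname{div}F_D=(Q_1)+\dots+(Q_h)+(Q_*)-(h+1)(O),
\]
scaled to have coprime integer coefficients. The orbit determines it up to
sign.

\begin{theorem}
\label{th:80}
Let $D$ run through the discriminants of conductor prime to $231$ such that
neither $3$ nor $11$ splits in $K$, $7$ is not inert in $K$, and
$231\nmid D$. Then
\[
\log\|F_D\|=\Big(\frac1{80}+o(1)\Big)\log\|H_D\| .
\]
\end{theorem}

\begin{proof}
We compare $F_D$ with its norm $R=A^2-gB^2$, as is done for modular curves in
\cite[\S3]{HS}. The polynomial $R$ is primitive. Indeed, $g$ has odd degree
modulo every prime $p$, so that $A^2\equiv gB^2$ implies
$A\equiv B\equiv0\pmod p$. Its roots are the $x(Q_i)$, together with $x(Q_*)$
if $Q_*\neq O$. By Proposition~\ref{prop:curves}, $Q_*$ lies in a fixed
finite set. Since $x$ has degree $2$ and $r(Y)=80$,
Proposition~\ref{prop:height}, \eqref{eq:mahler} and \eqref{eq:HD} give
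\[
\log\|R\|=h\cdot\hgt(x(Q_1))+O(h)=\Big(\frac1{40}+o(1)\Big)\log\|H_D\| .
\]

It remains to prove $\log\|R\|=2\log\|F_D\|+O(h)$. Clearly
$\|R\|=O(h\|F_D\|^2)$. Conversely, fix a real interval $I$ of length $2$ on
which $g\leq-1$. On $I$ we have $A^2+B^2\leq R\leq e^{O(h)}\|R\|$. Expand $A$
and $B$ in the Chebyshev polynomials of~$I$. The coefficients of these
expansions are at most twice the maximum on $I$ of $|A|$ and $|B|$, and the
Chebyshev polynomials of degree at most $h$ have coefficients of size
$e^{O(h)}$. Hence $\|F_D\|^2\leq e^{O(h)}\|R\|$.
\end{proof}

The theorem imposes no condition at $2$, and it applies to a proportion
$577/3072$ of the fundamental discriminants.

\section{Comparison with modular functions}
\label{sct:comparison}

Let $\mathcal F_n$ be the field of modular functions of level $n$ with
$q$-expansion coefficients in $\Q(\zeta_n)$, and let $\mu_n$ be the degree of
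$j$ on $X(n)$. We show that for $D\equiv5\pmod 8$, no function in
$\mathcal F_n$ that is holomorphic on $\HH$ reaches the factor~$69$. Two
lemmata are needed, one for large linear systems and one for functions of
almost odd level.

\subsection{A spectral bound}

The first lemma is the inequality of Bourguignon, Li and Yau \cite{BLY}. We
give the argument because of the cusps. By Kim and Sarnak \cite{KS}, the
spectrum of the Laplacian on the functions of mean zero on
$\Gamma(n)\backslash\HH$ is bounded below by $\lambda_0=975/4096$.

\begin{lemma}
\label{lem:spectral}
If $X(n)$ has a line bundle of degree $d$ with a space of sections of
dimension $k\geq2$ without base points, then
\[
\frac{\mu_n}d\leq\frac{12\,k}{(k-1)\,\lambda_0}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the column vector of a basis. For $g\in\Sl_k(\C)$, let $\Phi(g)$ be
the mean of $\log(|gs|/|s|)$ for the hyperbolic measure. A non-zero linear
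form in $s$ has finitely many zeros. By compactness, there is thus a $c>0$
such that every linear form $\ell$ of norm one satisfies $|\ell(s)|\geq c|s|$
outside a set of relative measure $1/(2k)$. Write $|g|$ for the operator
norm. Then $|gs|\geq c\,|g|\,|s|$ outside such a set, and
$|gs|\geq|g|^{1-k}|s|$ everywhere. So $\Phi(g)\geq\frac12\log|g|-O(1)$, and
$\Phi$ has a minimum. After a change of basis, it is attained at $g=1$.

Differentiating $\Phi$ at $1$ shows that the projector $\Pi=ss^*/|s|^2$ has
mean $1/k$ times the identity. Its entries are smooth on the compact curve.
In the Hilbert--Schmidt norm we have $|\Pi-1/k|^2=1-1/k$. The Dirichlet
integral of $\Pi$ is conformally invariant, and it equals $4\pi d$ because
$s$ defines a holomorphic curve of degree $d$. Therefore
$\lambda_0(1-1/k)\,\pi\mu_n/3\leq4\pi d$.
\end{proof}

\subsection{Reduction modulo 2}

The second lemma is a variant of Ogg's count of supersingular points
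\cite{Ogg74}. Recall that $\gamma_3=\sqrt{j-1728}$ has level $2$ and
transforms by the unique quadratic character of $\Sl_2(\Z)$.

\begin{lemma}
\label{lem:mod2}
Let $m\geq3$ be odd, and let $u\neq0$ be a function on $X(m)$ with algebraic
coefficients. Then $r(\gamma_3u)\leq60$. If $u$ is not constant, then
$r(u)\leq60$.
\end{lemma}

\begin{proof}
Let $\overline X$ be the reduction of $X(m)$ at a place above $2$, a smooth
curve over $\overline\F_2$. The only supersingular elliptic curve is
$y^2+y=x^3$. It has $j=0$ and $24$ automorphisms, so $\overline X$ has
$\mu_m/12$ supersingular points, at each of which $j$ vanishes to order~$12$.
The Frobenius endomorphism of this elliptic curve over $\F_4$ is the scalar
$-2$. So the twist of $\overline X$ by its $m$-torsion is a model over $\F_4$
on which all supersingular points are rational.

Let $\psi$ be a non-constant function on $\overline X$ with ramification
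index at least $e$ at every supersingular point. Let $\psi'$ be its conjugate
under the automorphism $a\mapsto a^4$ of the constants. Then $\psi'$ and
$\psi^4$ take the same value at each supersingular point, both with
multiplicity at least~$e$. They are distinct, as their degrees differ.
Pulling back the diagonal of $\PP^1\times\PP^1$ by $(\psi',\psi^4)$, we
obtain
\begin{equation}
\label{eq:ogg}
5\deg\psi\geq e\,\mu_m/12 .
\end{equation}

If $u$ is not constant, then $au+b$ has a non-constant reduction $\psi$ for
suitable constants $a$ and $b$. Reduction does not increase degrees, so
\eqref{eq:ogg} with $e=1$ gives $r(u)\leq60$.

For the other assertion, scale $u$ to have a non-zero reduction
$\overline u$. The function $(\gamma_3u)^2$ on $X(m)$ then reduces to
$\psi=j\overline u^2$, and $d\psi/\psi=dj/j\neq0$. In characteristic $0$, the
ramification of $j$ away from the cusps has degree
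$(\frac23+\frac12)\mu_m$. The cusps are tame and the genus does not change,
so the same holds on $\overline X$, where this ramification is shared equally
by the supersingular points. So $dj$ vanishes there to order $14$, and $dj/j$
to order~$2$. At such a point, either $\psi$ has a zero or pole of even
order, or it is a unit and $d\psi$ vanishes. Thus \eqref{eq:ogg} holds with
$e=2$, which gives $r\big((\gamma_3u)^2\big)\leq30$.
\end{proof}

\subsection{Holomorphic class invariants}

\begin{theorem}
\label{th:holomorphic}
Let $f\in\mathcal F_n$ be non-constant and holomorphic on $\HH$. Suppose that
for infinitely many $D\equiv5\pmod8$ there is a root $\tau\in\HH$ of a
primitive form of discriminant $D$ with $f(\tau)\in K_D$. Then
\[
r(f)\leq16/\lambda_0<67.3 .
\]
\end{theorem}

\begin{proof}
Enlarging $n$, we may write $n=2^am$ with $a\geq1$ and $m\geq3$ odd. We
consider $\Gl_2(\Z/2^a\Z)$ as a factor of $\Gl_2(\Z/n\Z)$, which acts on
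$\mathcal F_n$ from the right, and we put $G=\Sl_2(\Z/2^a\Z)$.

We first find a group that fixes~$f$. The action of $(\OO/2^a\OO)^\times$ on
the lattice $\Z\tau+\Z$ modulo $2^a$ defines a subgroup $C_\tau$ of
$\Gl_2(\Z/2^a\Z)$. By Shimura reciprocity \cite{GS}, for $c\in C_\tau$ the
value $f^c(\tau)$ is conjugate to $f(\tau)$ over $K_D$, hence equal to it. If
$f^c\neq f$, these two functions agree at only finitely many points of
$X(n)$. There are finitely many matrices $c$, so for some $\tau$ the function
$f$ is fixed by $C=C_\tau$. As $D\equiv5\pmod8$, we have $\OO/2\OO=\F_4$. So
$C$ is transitive on the primitive vectors of $(\Z/2^a\Z)^2$, and $C\cap G$
contains $-1$ and an element $\rho$ of order~$3$.

Next we consider the poles. The matrices
$\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ preserve the order
of a $q$-expansion, so the order of $f^g$ depends only on the first column
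of~$g$. For $\gamma\in G$ and $g\in\Sl_2(\Z/n\Z)$, there is a $c\in C$ such
that $\gamma g$ and $cg$ have the same first column. So $f^{\gamma g}$ has the
same order as $f^{cg}=f^g$. In other words, $f^\gamma$ and $f$ have the same
order at every cusp. Being holomorphic on $\HH$, they have the same polar
divisor~$Z$.

Let $V\subseteq L(Z)$ be the complex vector space spanned by $1$ and the
$f^\gamma$ for $\gamma\in G$. It has no base points, since it contains $1$
and~$f$. If $\dim V\geq4$, the theorem follows from
Lemma~\ref{lem:spectral}.

Otherwise $V=\C\oplus V'$ as a representation of $G$, with $\dim V'\leq2$.
The component of $f$ in $V'$ generates $V'$ and is fixed by $-1$ and $\rho$.
So the central element $-1$ acts trivially, and $\rho$ has the eigenvalue~$1$.
The group $G$ is generated by unipotent matrices, whose orders are powers
of~$2$, so $\rho$ has determinant $1$ on $V'$. Hence $\rho$ acts trivially.
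As $9\nmid\#G$, all elements of order $3$ are conjugate to $\rho^{\pm1}$ and
act trivially as well. Now $G$ is generated by an element of order $3$ and by
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $S^2=-1$.
So $G$ acts on $V$ through a group of order at most $2$ generated by~$S$.

It follows that $f+f^S$ and $(f-f^S)/\gamma_3$ are functions on $X(m)$. One
of the functions $f\pm f^S$ is not constant, and its degree is at most that
of $f$ because it lies in $L(Z)$. By Lemma~\ref{lem:mod2}, $r(f)\leq60$.
\end{proof}

Table~\ref{tab:comparison} places the new invariants, marked by a star, among
the best known ones. It gives the splitting conditions only; for the
conditions on conductors and ramified primes we refer to the theorems above
and to the sources. The further savings from passing to subfields when
primes of the level ramify are not counted.

\begin{table}[hbt]
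\caption{Reduction factors of class polynomials}
\label{tab:comparison}
\[
\begin{array}{|l|c|c|l|}\hline
\text{function or curve}&\text{factor}&\text{variables}&\text{discriminants}\\\hline
X_0^{33}(7)/\langle w\rangle\ ^\star&80&2&3,\,11\text{ not split, }7\text{ not inert}\\
\text{Weber \cite{Weber}}&72&1&2\text{ split, }3\nmid D\\
X^0_+(119)\text{ \cite{HS}}&72&2&7,\,17\text{ not inert}\\
\s_{94}\ ^\star&69&1&2,\,47\text{ not split, }3\nmid D\\
\s_{55}\ ^\star&60&1&5,\,11\text{ not split, }3\nmid D\\
t_{159}\ ^\star&52&1&3,\,53\text{ not split}\\
t_{206}\ ^\star&51&1&2,\,103\text{ not split}\\
\text{Broadhurst \cite{Broadhurst}}&48&1&2\text{ inert, }3\nmid D\text{ (experimental)}\\
\mathfrak w_9\text{ \cite{EM14}}&36&1&3\text{ split}\\\hline
\end{array}
\]
\end{table}

\section{Outlook}

Our results concern the size of class polynomials, and we make no claim about
running times. A compact curve has no $q$-expansions, so $\s_{94}$ has to be
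evaluated by other means, for instance through its Schwarzian differential
equation as in \cite{Elkies}. A formula for the leading coefficient of
$H_D[\s_{94}]$, of the kind used in \cite{Errthum}, would avoid rational
reconstruction. The construction of elliptic curves also requires the second
polynomial of Proposition~\ref{prop:CM}.

The five curves were found by hand, and we do not know whether $69$ and $80$
are optimal for compact Shimura curves of genus $0$ and $1$. The proof of
Theorem~\ref{th:holomorphic} uses that all poles are cusps, and functions
with poles in $\HH$ are not covered. It also remains open whether some curve,
modular or quaternionic, carries a single function gaining more than~$72$.

\begin{thebibliography}{99}
\small

\bibitem{Abramovich}
D.~Abramovich, A linear lower bound on the gonality of modular curves,
\emph{Internat. Math. Res. Notices} (1996), 1005--1011.

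\bibitem{BLY}
J.-P.~Bourguignon, P.~Li and S.-T.~Yau, Upper bound for the first eigenvalue
of algebraic submanifolds, \emph{Comment. Math. Helv.} 69 (1994), 199--207.

\bibitem{Broadhurst}
D.~Broadhurst, Solutions by radicals at singular values $k_N$ from new class
invariants for $N\equiv3 \bmod 8$, arXiv:0807.2976.

\bibitem{BS}
R.~Br\"oker and P.~Stevenhagen, Constructing elliptic curves of prime order,
in \emph{Computational Arithmetic Geometry}, Contemp. Math. 463 (2008),
17--28.

\bibitem{Cremona}
J.~E.~Cremona, \emph{Algorithms for Modular Elliptic Curves}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{Elkies}
N.~D.~Elkies, Shimura curve computations, in \emph{ANTS-III}, Lecture Notes
in Comput. Sci. 1423 (1998), 1--47.

\bibitem{EM02}
A.~Enge and F.~Morain, Comparing invariants for class fields of imaginary
quadratic fields, in \emph{ANTS-V}, Lecture Notes in Comput. Sci. 2369
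(2002), 252--266.

\bibitem{EM14}
A.~Enge and F.~Morain, Generalised Weber functions, \emph{Acta Arith.} 164
(2014), 309--341; arXiv:0905.3250.

\bibitem{Errthum}
E.~Errthum, Singular moduli of Shimura curves, \emph{Canad. J. Math.} 63
(2011), 826--861.

\bibitem{Faltings}
G.~Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern, \emph{Invent. Math.} 73 (1983), 349--366.

\bibitem{GHKRW}
P.~Gaudry, T.~Houtmann, D.~Kohel, C.~Ritzenthaler and A.~Weng, The 2-adic CM
method for genus 2 curves with application to cryptography, in
\emph{Asiacrypt 2006}, Lecture Notes in Comput. Sci. 4284 (2006), 114--129.

\bibitem{GS}
A.~Gee and P.~Stevenhagen, Generating class fields using Shimura reciprocity,
in \emph{ANTS-III}, Lecture Notes in Comput. Sci. 1423 (1998), 441--453.

\bibitem{GR}
J.~Gonz\'alez and V.~Rotger, Non-elliptic Shimura curves of genus one,
\emph{J. Math. Soc. Japan} 58 (2006), 927--948; arXiv:math/0612732.

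\bibitem{GY}
J.-W.~Guo and Y.~Yang, Equations of hyperelliptic Shimura curves,
\emph{Compos. Math.} 153 (2017), 1--40.

\bibitem{Habegger}
P.~Habegger, Singular moduli that are algebraic units, \emph{Algebra Number
Theory} 9 (2015), 1515--1524.

\bibitem{HiSi}
M.~Hindry and J.~H.~Silverman, \emph{Diophantine Geometry}, Springer, 2000.

\bibitem{HS}
M.~Houben and M.~Streng, Generalized class polynomials, \emph{Res. Number
Theory} 8 (2022); arXiv:2207.08915.

\bibitem{KS}
H.~H.~Kim and P.~Sarnak, Refined estimates towards the Ramanujan and Selberg
conjectures, Appendix~2 to H.~H.~Kim, \emph{J. Amer. Math. Soc.} 16 (2003),
139--183.

\bibitem{Ogg74}
A.~P.~Ogg, Hyperelliptic modular curves, \emph{Bull. Soc. Math. France} 102
(1974), 449--462.

\bibitem{Ogg83}
A.~P.~Ogg, Real points on Shimura curves, in \emph{Arithmetic and Geometry
I}, Progr. Math. 35 (1983), 277--307.

\bibitem{Schertz}
R.~Schertz, Weber's class invariants revisited, \emph{J. Th\'eor. Nombres
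Bordeaux} 14 (2002), 325--343.

\bibitem{Shimura}
G.~Shimura, Construction of class fields and zeta functions of algebraic
curves, \emph{Ann. of Math.} 85 (1967), 58--159.

\bibitem{Silverman}
J.~H.~Silverman, Heights and elliptic curves, in \emph{Arithmetic Geometry},
Springer, 1986, 253--265.

\bibitem{Weber}
H.~Weber, \emph{Lehrbuch der Algebra}, vol.~III, 2nd ed., Vieweg, 1908.

\end{thebibliography}

\end{document}
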